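\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\def\str#1{\mathbf{#1}}
\def\K{\mathcal K}
\def\F{\mathcal F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\Forb}{Forb_h}

\title{Ramsey lifts from trees of types\\
(Ramsey classes beyond local finiteness)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $\omega$-categorical structure has a precompact Ramsey lift
whenever the obstacles to completing its partial structures have bounded
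\emph{depth}. Depth restricts neither the size of an obstacle, nor the number
of its cycles, nor the arity of the language. Unlike the
Hubi\v cka--Ne\v set\v ril theorem, the criterion does not ask for an ambient
Ramsey class, a linear order, strong amalgamation or elimination of
imaginaries, and the lift need not be known in advance.

We apply it to classes defined by infinitely many forbidden homomorphisms. If
the forbidden structures exclude some ladder as a minor, then the class has a
precompact Ramsey lift if and only if it contains an $\omega$-categorical
universal structure. The main tool is a dual Ramsey theorem for finite trees,
applied to trees of types.
\end{abstract}

\section{Introduction}

Structural Ramsey theory begins with the theorem of Ne\v set\v ril and
R\"odl~\cite{NR77} and of Abramson and Harrington~\cite{AH} on ordered
relational structures. Ne\v set\v ril's classification programme~\cite{N05}
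and the correspondence of Kechris, Pestov and Todor\v cevi\'c~\cite{KPT} later
tied it to homogeneous structures and to the dynamics of their automorphism
groups. The survey~\cite{HK} describes this development.

A class $\K$ of finite structures is a \emph{Ramsey class} if for all
$\str A,\str B\in\K$ and $k\geq1$ there is $\str C\in\K$ such that every
$k$-colouring of the embeddings $\str A\to\str C$ is constant on the embeddings
into some copy of $\str B$. Most amalgamation classes become Ramsey only after
they are \emph{lifted}, that is, equipped with further relations. A lift is of
interest when it is \emph{precompact}, meaning that each structure can be
lifted in only finitely many ways.

\subsection*{When does a Ramsey lift exist?}

This question, in the form raised by Bodirsky, Pinsker and
Tsankov~\cite{BPT}, is central to the programme. It is not enough that the
Fra\"\i ss\'e limit is $\omega$-categorical. Counterexamples come from sparse
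graphs~\cite{EHN} and from parity~\cite{BHJN}.

The main positive result is due to Hubi\v cka and Ne\v set\v ril~\cite{HN}: a
hereditary, locally finite subclass of a Ramsey class of irreducible structures
is Ramsey if it has strong amalgamation. Local finiteness bounds the
\emph{size} of the obstacles to completing a partial structure. This theorem
verifies a lift once the lift has been found. When the obstacles are large, one
must first invent additional structure that controls them. Partial orders need
linear extensions, and metric spaces with gaps in their distance sets need new
vertices for balls~\cite{HN}. Further constructions of this kind appear
in~\cite{Bra,Kon}. For the same reason, local finiteness is a hypothesis in the
theorem of~\cite{HN} on infinite families of forbidden structures.

We show that such additional structure exists under a condition on the
\emph{shape} of the obstacles. Their \emph{depth}
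(Definition~\ref{def:depth}) counts rounds of vertex deletion, where splitting
along an already specified substructure is free. Trees have depth $0$, cycles
have depth at most $1$, and wheels with arbitrarily subdivided spokes have
depth at most $2$. Our main result, Theorem~\ref{thm:main}, gives a precompact
Ramsey lift to every $\omega$-categorical structure that is locally finite up
to obstacles of bounded depth. For forbidden homomorphisms of bounded depth
this yields a characterisation, in which $\omega$-categoricity is the only
condition (Theorem~\ref{thm:forb}).

The closest earlier result is that of Balko, Chodounsk\'y, Hubi\v cka,
Kone\v cn\'y, Ne\v set\v ril and Vena~\cite{BCH}. They obtain finite big Ramsey
degrees, a stronger conclusion, for binary structures whose obstacles are
cycles. The idea of treating types as letters of parameter words comes from
that line of work, which starts with~\cite{Hub}. The new step here is to
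replace the set of types by a \emph{tree} of types in several variables, and to
prove a dual Ramsey theorem for such trees. Depth is a variant of the
$2$-treedepth of Huynh, Joret, Micek, Seweryn and Wollan~\cite{HJM}.

Our criterion is sufficient and is not a full classification. It does not reach
all obstacles of bounded treewidth, the first missing case being long ladders.
We also do not prove that the lifts can be taken in a finite language.

Section~\ref{sec:main} states and proves the main theorem,
Section~\ref{sec:forb} treats forbidden homomorphisms, and
Section~\ref{sec:ex} gives examples.

\subsection{Preliminaries}

All languages are relational and countable. Throughout Section~\ref{sec:main},
$\str M$ is a countably infinite, homogeneous, $\omega$-categorical structure.
Every $\omega$-categorical structure becomes homogeneous when its orbits are
named. An \emph{orbit} is an orbit of $\Aut(\str M)$ on tuples, and
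$\bar a\equiv\bar b$ means that $\bar a$ and $\bar b$ lie in the same orbit.
There are finitely many orbits of each length. After enumerating
$\str A\in\Age(\str M)$, we identify its embeddings into $\str M$ with an orbit.

A \emph{precompact Ramsey lift} of $\K$ is a Ramsey amalgamation class $\K^+$
in a larger language whose reducts (\emph{shadows}) are exactly the members of
$\K$, each arising from finitely many members of $\K^+$. It has the \emph{lift
property} if for each $\str A\in\K$ there is $\str B\in\K$ such that every lift
of $\str A$ embeds into every lift of $\str B$.

A structure $\str A\in\K$ has \emph{Ramsey degree at most $t$} if for all
$\str B\in\K$ and $k$ there is $\str C\in\K$ such that every $k$-colouring of
the embeddings $\str A\to\str C$ takes at most $t$ values on some copy of
$\str B$. Besides the Hales--Jewett theorem~\cite{HJ}, we use the following
three results.

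\begin{theorem}[Zucker~\cite{Z}]\label{thm:Z}
If all members of $\Age(\str M)$ have finite Ramsey degree, then $\Age(\str M)$
has a precompact Ramsey lift with the lift property, and the universal minimal
flow of $\Aut(\str M)$ is metrizable.
\end{theorem}

\begin{theorem}[\cite{NR77,AH}]\label{thm:NR}
The finite linearly ordered structures in a finite relational language form a
Ramsey class.
\end{theorem}

The \emph{trace} of a word is the list of its distinct letters in the order of
their first occurrences. We write $[n]=\{1,\dots,n\}$.

\begin{theorem}[Graham--Rothschild~\cite{GR}]\label{thm:GR}
For every finite alphabet $\Lambda$ and all $m,k\geq1$ there is $N$ with the
following property. For every $k$-colouring of $\Lambda^N$ there is a
surjection $\sigma\colon[N]\to[m]$ such that the colour of $u\circ\sigma$, for
$u\in\Lambda^m$, depends only on the trace of $u$.
\end{theorem}

A word with a given trace of length $q$ is the same thing as a partition of its
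positions into $q$ classes. Theorem~\ref{thm:GR} therefore follows by applying
the usual dual Ramsey theorem once for each trace of length at most $m$.

\section{Construction of Ramsey lifts}\label{sec:main}

\subsection{Statement of the results}

We describe a partial structure by the finite pieces of $\str M$ from which it
is glued.

\begin{definition}
A \emph{diagram} is a finite set $D$ with a finite family of injections
$\beta\colon B_\beta\to D$, called \emph{blocks}. Here each $B_\beta$ is a
finite subset of $M$, the images of the blocks cover $D$, and
\[
 \beta(\bar a)=\gamma(\bar b)\quad\Longrightarrow\quad\bar a\equiv\bar b .
\]
A set or tuple is \emph{covered} if it lies in the image of one block. The
\emph{orbit} of a covered tuple $\beta(\bar a)$ is the orbit of $\bar a$.

A \emph{solution} of $S\subseteq D$ is a map $S\to M$, not necessarily
injective, that sends every covered tuple from $S$ into its orbit. If there is
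one, $S$ is \emph{solvable}. A map $\pi\colon D'\to D$ of diagrams is a
\emph{projection} if $\pi\circ\beta$ is a block of $D$ for every block $\beta$
of $D'$.
\end{definition}

Solutions pull back along projections. The \emph{hull} $\widehat D$ is obtained
by extending each block $\beta$ to an injection
$\hat\beta\colon M\to\widehat D$. The elements of $M\setminus B_\beta$ go to
new vertices that belong to no other block. Covered tuples of $\widehat D$ and
their orbits are defined as before, using the maps $\hat\beta$.

A \emph{complex} is a finite set $H$ with a family of subsets, its
\emph{faces}, that is closed under taking subsets and contains all sets of size
at most one. For $U\subseteq H$, the complex $H[U]$ has the faces of $H$ that
are contained in $U$.

\begin{definition}\label{def:depth}
The statement ``$H$ has \emph{depth} at most $h$'', for $h\geq0$, is defined
inductively by three rules.
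\begin{enumerate}
\item[(D1)] It holds if $H$ itself is a face.
\item[(D2)] It holds if $H=U_1\cup U_2$, the set $U_1\cap U_2$ is a face, every
face lies in $U_1$ or in $U_2$, and both $H[U_1]$ and $H[U_2]$ have depth at
most $h$.
\item[(D3)] It holds if $h\geq1$ and $H[H\setminus\{x\}]$ has depth at most
$h-1$ for some $x\in H$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{test} in a diagram $D$ is a complex $H$ with a map
$g\colon H\to\widehat D$ that sends faces to covered sets. A \emph{solution} of
the test is a map $f\colon H\to M$ such that $f(\bar x)$ lies in the orbit of
$g(\bar x)$ for every tuple $\bar x$ contained in a face. The diagram is
\emph{$h$-consistent} if every test of depth at most $h$ has a solution.
\end{definition}

By homogeneity a solution of $D$ extends to $\widehat D$. A test without a
solution is thus an obstacle to solving $D$. Our key definition is modelled on
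the local finiteness of~\cite{HN}, with the $h$-consistent diagrams in the role
of the ambient Ramsey class.

\begin{definition}\label{def:key}
The structure $\str M$ is \emph{locally finite up to depth $h$} if for every
$h$-consistent diagram $D_0$ there is an integer $n$ such that a diagram $D$ is
solvable whenever
\begin{enumerate}
\item $D$ has a projection to $D_0$, and
\item every set of at most $n$ vertices of $D$ is solvable.
\end{enumerate}
We say that $\str M$ \emph{has depth at most $h$} if every $h$-consistent
diagram is solvable. In this case it is locally finite up to depth $h$, with
$n=0$.
\end{definition}

\begin{example}[Partial orders]
Let $\str M$ be the generic partial order. A diagram fails to be solvable only
if it contains a directed cycle, or a directed path whose ends are declared
incomparable by a block. Otherwise the transitive closure gives a solution.
Both obstacles are cycles, so $\str M$ has depth at most $1$.
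\end{example}

\begin{example}[Henson digraphs]
Let $\str M$ be the generic digraph omitting a possibly infinite set of finite
tournaments. A diagram is solvable if and only if it contains none of them.
Projections are injective on tournaments. Hence $\str M$ is locally finite up
to depth $0$, with $n=|D_0|$.
\end{example}

\begin{theorem}\label{thm:main}
Let $\str M$ be a homogeneous $\omega$-categorical structure that is locally
finite up to depth $h$ for some $h$. Then $\Age(\str M)$ has a precompact
Ramsey lift with the lift property, and the universal minimal flow of
$\Aut(\str M)$ is metrizable.
\end{theorem}

Let $p$ be an orbit of injective $a$-tuples, where $a\geq1$, and let
$B\subseteq M$ be finite. We write
\[
 D\longrightarrow(B)^p_{k,t}
\]
if all blocks of the diagram $D$ have domain $B$ and, for every $k$-colouring
of $D^a$, there is a block $\beta$ such that the tuples $\beta(\bar e)$ with
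$\bar e\in B^a\cap p$ receive at most $t$ colours. The core of
Theorem~\ref{thm:main} is the next statement, which holds for \emph{every}
$\str M$.

\begin{theorem}\label{thm:consistent}
For all $p$ and $h$ there is $t$ such that for every finite $B\subseteq M$ and
every $k$ there is an $h$-consistent diagram $D$ with
$D\longrightarrow(B)^p_{k,t}$.
\end{theorem}

\subsection{Outline of the proofs}

We construct a diagram together with one auxiliary tree $\Omega$ of height $h$.
A node at level $j$ stands for $j$ virtual points. It has a complete type over
every block, and these types agree where blocks overlap. Any vertex can be
adjoined to the virtual points by passing to a suitable child. This handles
rule (D3), and homogeneity handles (D2).

Section~\ref{sec:trees} proves the Ramsey statement that produces $\Omega$.
Section~\ref{sec:types} combines it with Theorem~\ref{thm:NR} to obtain
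Theorem~\ref{thm:consistent}. Section~\ref{sec:partite} removes small obstacles
by the partite construction, and Section~\ref{sec:proof} finishes the proof.

\subsection{A dual Ramsey theorem for trees}\label{sec:trees}

A \emph{tree of height $h$} is a finite rooted tree with all leaves at level
$h$. For a child $c$ of the root of $T$, we write $T_c$ for the subtree rooted
at $c$. A \emph{fibration} between trees of the same height sends the root to
the root and maps the children of each node \emph{onto} the children of its
image. Fibrations compose, and $\Fib(U,T)$ denotes the set of fibrations
$U\to T$.

We define a finite set $\Sh(T)$ of \emph{shapes} by induction. If $T$ has
height $0$, there is one shape. Otherwise put
\[
 \Lambda(T)=\{(c,s): c\text{ is a child of the root of }T,\ s\in\Sh(T_c)\},
\]
and let $\Sh(T)$ be the set of sequences of distinct elements of $\Lambda(T)$.
What matters below is that $\Sh(T)$ depends on $T$ alone.

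\begin{lemma}\label{lem:trees}
Let $U$ be a tree and let $\mathcal T$ be a finite family of trees, all of
height $h$. One can assign to each $e\in\Fib(U,T)$, $T\in\mathcal T$, an
element $\shape(e)\in\Sh(T)$ so that the following holds. For every $k$ there
is a tree $\Omega$ of height $h$ such that for every $k$-colouring $\chi$ of
$\bigcup_{T\in\mathcal T}\Fib(\Omega,T)$ there is $\tau\in\Fib(\Omega,U)$ for
which $\chi(e\circ\tau)$ depends only on $T$ and $\shape(e)$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Assume that the trees in
$\mathcal T$ are disjoint. Below, $c$ ranges over the children of their roots.

Let $b_1,\dots,b_m$ be the children of the root of $U$. Choose a tree $U_*$ of
height $h-1$ with fibrations $\varphi_i\colon U_*\to U_{b_i}$ for all
$i\in[m]$. Any tree with sufficiently large branching will do. The induction
hypothesis, applied to $U_*$ and the family of all $T_c$, assigns shapes to the
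members of
\[
 Y=\bigcup_c\Fib(U_*,T_c).
\]
The \emph{letter} of $y\in\Fib(U_*,T_c)$ is $(c,\shape(y))$. It belongs to
$\Lambda=\bigcup_{T\in\mathcal T}\Lambda(T)$. For $e\in\Fib(U,T)$, let
$u_e\in\Lambda(T)^m$ be the word whose $i$-th entry is the letter of
$e\circ\varphi_i$. Define $\shape(e)$ to be the trace of $u_e$.

Given $k$, take $N$ from Theorem~\ref{thm:GR} for $\Lambda$, $m$ and $k$.
Choose trees $\Omega_1,\dots,\Omega_N$ successively, and write
$X_n=\bigcup_c\Fib(\Omega_n,T_c)$. The tree $\Omega_n$ is the one given by the
induction hypothesis for
\[
 k^{\,|X_1|\cdots|X_{n-1}|\cdot|Y|^{N-n}}
\]
colours. Let $\Omega$ consist of a root with the subtrees
$\Omega_1,\dots,\Omega_N$. A fibration $\Omega\to T$ is determined by its
restrictions to these subtrees. We may therefore regard a given colouring
$\chi$ as a colouring of $X_1\times\dots\times X_N$, extending it arbitrarily
where necessary.

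We choose $\rho_n\in\Fib(\Omega_n,U_*)$ for $n=N,N-1,\dots,1$. At step $n$,
colour $f\in X_n$ by the function
\[
 (f_1,\dots,f_{n-1},y_{n+1},\dots,y_N)\longmapsto
 \chi(f_1,\dots,f_{n-1},f,y_{n+1}\rho_{n+1},\dots,y_N\rho_N),
\]
where $f_i\in X_i$ and $y_i\in Y$. The choice of $\Omega_n$ gives $\rho_n$ such
that the colour of $y\rho_n$ depends only on the letter of $y$. Changing one
coordinate at a time, we see that
\[
 \chi(y_1\rho_1,\dots,y_N\rho_N)
\]
depends only on the word formed by the letters of $y_1,\dots,y_N$. This defines
a $k$-colouring of $\Lambda^N$, with arbitrary values on the words that do not
occur. Let $\sigma\colon[N]\to[m]$ be the surjection given for it by
Theorem~\ref{thm:GR}.

Define $\tau\colon\Omega\to U$ to be $\varphi_{\sigma(n)}\circ\rho_n$ on
$\Omega_n$. It is a fibration because $\sigma$ is onto. The restriction of
$e\circ\tau$ to $\Omega_n$ is $(e\varphi_{\sigma(n)})\rho_n$. Hence
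$\chi(e\circ\tau)$ is the colour of the word $u_e\circ\sigma$, which depends
only on $\shape(e)$.
\end{proof}

\subsection{Ramsey diagrams with global types}\label{sec:types}

Fix $h$. For a finite $B\subseteq M$, the \emph{tree of types} $T(B)$ has at
level $j\leq h$ the orbits on $M^j$ of the pointwise stabiliser of $B$. The
parent of a node is obtained by deleting the last coordinate. Similarly, for an
orbit $q$, let $T(q)$ have at level $j$ the orbits of $\Aut(\str M)$ on
$M^j\times q$. We allow $q$ to be the orbit of the empty tuple. These trees are
finite by $\omega$-categoricity.

A tuple $\bar b\in q$ with entries in $B$ gives a map
\[
 r_{\bar b}\colon T(B)\to T(q),
\]
which sends the node containing $\bar c$ to the orbit of $(\bar c,\bar b)$.
This map is a fibration. Indeed, let $(\bar c',d',\bar b')$ represent a child
of the orbit of $(\bar c,\bar b)$. Some automorphism carries
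$(\bar c',\bar b')$ to $(\bar c,\bar b)$, and it carries $d'$ to a point $d$.
The node containing $(\bar c,d)$ is then mapped to the given child.

\begin{proof}[Proof of Theorem~\ref{thm:consistent}]
Put $t=a!\,|\Sh(T(p))|$. Let $B$ and $k$ be given, where we may assume that $B$
is non-empty. Take $\Omega$ from Lemma~\ref{lem:trees} for $U=T(B)$,
$\mathcal T=\{T(p)\}$ and $k^{a!}$ colours.

\medskip\noindent\emph{Step 1: the diagram.}
Fix a linear order on $B$. For each $\tau\in\Fib(\Omega,T(B))$ we define an
ordered structure $\str B_\tau$ on $B$. The \emph{label} of a non-empty
injective tuple $\bar b$ from $B$ is the pair consisting of its orbit and the
fibration $r_{\bar b}\circ\tau$. There are finitely many possible labels, and
we use one relation symbol for each. The label of a tuple determines the labels
of its subtuples and of their permutations.

Let $\str P$ be the disjoint union of all $\str B_\tau$, ordered one after
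another. Apply Theorem~\ref{thm:NR} successively to the $a$-element
substructures of $\str P$, with $k^{a!}$ colours. We obtain an ordered
structure $\str C$ with the following property. For every $k$-colouring of
$C^a$ there is a copy of $\str P$ in which the colour of a labelled $a$-tuple
depends only on its label and on the relative order of its entries.

The blocks of our diagram $D$ are all embeddings
$\beta\colon\str B_\tau\to\str C$, and its vertices are their images. We write
$\tau_\beta$ for the fibration belonging to $\beta$. Embeddings preserve and
reflect labels. Thus for non-empty tuples
\begin{equation}\label{eq:coh}
 \beta(\bar a)=\gamma(\bar b)\quad\Longrightarrow\quad
 \bar a\equiv\bar b\ \text{ and }\
 r_{\bar a}\circ\tau_\beta=r_{\bar b}\circ\tau_\gamma .
\end{equation}
In particular, $D$ is a diagram.

\medskip\noindent\emph{Step 2: the partition property.}
Given a $k$-colouring of $D^a$, extend it to $C^a$ and choose a copy of
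$\str P$ as above. Colour $\lambda\in\Fib(\Omega,T(p))$ by the list, indexed by
the $a!$ relative orders, of the colours of the tuples with label $(p,\lambda)$
in this copy. Entries for which there is no such tuple are filled arbitrarily.

Lemma~\ref{lem:trees} gives $\tau$ such that, for $\bar e\in B^a\cap p$, the
list attached to $r_{\bar e}\circ\tau$ depends only on $\shape(r_{\bar e})$. In
the copy of $\str B_\tau$, the colour of $\bar e$ is therefore determined by
this shape and by the relative order of the entries of $\bar e$. Hence
$D\longrightarrow(B)^p_{k,t}$.

\medskip\noindent\emph{Step 3: the empty tuple.}
Divide the blocks into classes according to $r_\emptyset\circ\tau_\beta$. By
\eqref{eq:coh}, blocks from different classes are disjoint. One class already
has the partition property, since otherwise bad colourings of the individual
classes would combine to a bad colouring of $D^a$. Replace $D$ by this class.
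Now \eqref{eq:coh} holds for the empty tuple too.

\medskip\noindent\emph{Step 4: markings.}
A \emph{marking of length $j$} consists of a node $\omega$ at level $j$ of
$\Omega$ and a tuple $\bar c_\beta\in\tau_\beta(\omega)$ for each block
$\beta$. The root gives a marking of length $0$.

For a marking and a covered tuple $\bar v=\hat\beta(\bar a)$ of $\widehat D$,
possibly empty, let $O(\bar v)$ be the orbit of $(\bar c_\beta,\bar a)$. It
does not depend on $\beta$. Indeed, a tuple covered by two different blocks
lies in $D$, and then \eqref{eq:coh} applies.

Suppose that $j<h$ and $v\in\widehat D$. We claim that the marking extends to a
marking $\omega'$, $(\bar c_\gamma,d_\gamma)$ of length $j+1$ such that
\begin{equation}\label{eq:pin}
 \hat\gamma(d_\gamma)=v\quad\text{whenever $v$ is in the image of $\hat\gamma$.}
\end{equation}
Write $v=\hat\beta(d_\beta)$ for some block $\beta$. Since $\tau_\beta$ is a
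fibration, $\omega$ has a child $\omega'$ with
$(\bar c_\beta,d_\beta)\in\tau_\beta(\omega')$. For $\gamma\neq\beta$, the node
$\tau_\gamma(\omega')$ is a child of the node containing $\bar c_\gamma$. We
can therefore choose $d_\gamma$ with
$(\bar c_\gamma,d_\gamma)\in\tau_\gamma(\omega')$. If $v=\hat\gamma(b)$, then
the independence of $O(v)$ from the block, for the new marking, gives
\[
 (\bar c_\gamma,d_\gamma,b)\equiv(\bar c_\beta,d_\beta,d_\beta).
\]
So $d_\gamma=b$, which proves \eqref{eq:pin}.

\medskip\noindent\emph{Step 5: consistency.}
We prove the following statement. \emph{For every marking of length $j$ and
every test $g\colon H\to\widehat D$ of depth at most $h-j$, there are
$\bar c\in M^j$ and $f\colon H\to M$ such that
$(\bar c,f(\bar x))\in O(g(\bar x))$ for every tuple $\bar x$ contained in a
face, including the empty tuple.} For $j=0$ this says that $D$ is
$h$-consistent. The proof is by induction on the derivation of the depth bound.

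In case (D1), the set $g(H)$ lies in the image of some $\hat\beta$. Take
$\bar c=\bar c_\beta$ and $f=\hat\beta^{-1}\circ g$.

In case (D2), let $(\bar c_1,f_1)$ and $(\bar c_2,f_2)$ work for $H[U_1]$ and
$H[U_2]$. Let $\bar u$ enumerate the face $U_1\cap U_2$. Both
$(\bar c_1,f_1(\bar u))$ and $(\bar c_2,f_2(\bar u))$ lie in $O(g(\bar u))$.
After moving the second pair by an automorphism we may assume that they are
equal. Then $\bar c_1$ and $f_1\cup f_2$ work for $H$.

In case (D3), let $x$ be the deleted vertex. Extend the marking as in Step~4
with $v=g(x)$. Induction gives $(\bar c,d)$ and $f$ for
$H[H\setminus\{x\}]$ and the new marking. Put $f(x)=d$. For faces avoiding $x$,
it is enough to forget the coordinate $d$. Now let $(x,\bar y)$ enumerate a
face, and write $g(x,\bar y)=\hat\gamma(b,\bar b)$. By \eqref{eq:pin} we have
$b=d_\gamma$, and so
\[
 (\bar c,f(x),f(\bar y))=(\bar c,d,f(\bar y))
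 \equiv(\bar c_\gamma,d_\gamma,\bar b)=(\bar c_\gamma,b,\bar b),
\]
as required.
\end{proof}

\begin{remark}
Descending in $\Omega$ adds a virtual point, but there is no way to discard an
\emph{earlier} point and reuse its place. Following a long ladder requires
exactly this, which is why the argument stops short of bounded treewidth.
\end{remark}

\subsection{Iterated partite construction}\label{sec:partite}

The next lemma adapts the iterated partite construction of
Ne\v set\v ril~\cite{N07} and of~\cite{HN}, which builds on~\cite{NR89}. We
include the proof because we need it for diagrams and for Ramsey degrees.

\begin{lemma}\label{lem:partite}
Suppose that $D\longrightarrow(B)^p_{k,t}$ and that all sets of at most $j$
vertices of $D$ are solvable. Then there is a diagram $D'$ with a projection to
$D$ such that $D'\longrightarrow(B)^p_{k,t}$ and all sets of at most $j+1$
vertices of $D'$ are solvable.
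\end{lemma}

\begin{proof}
Let $\bar a_1,\dots,\bar a_s$ be the covered tuples of $D$ with orbit $p$. We
construct diagrams $P_0,\dots,P_s$, called \emph{pictures}, each with a
projection $\pi$ to $D$. The existence of $\pi$ automatically ensures that
overlapping blocks agree. The picture $P_0$ is a disjoint union of blocks, one
over each block of $D$.

Suppose that $P=P_{i-1}$ has been constructed. Let $X$ be the set of entries of
$\bar a_i$, and let $\Sigma$ be the set of covered tuples of $P$ that project
to $\bar a_i$. For $\sigma\in\Sigma$ and $x\in X$, write $\sigma[x]$ for the
entry of $\sigma$ over $x$. Take $N$ from the Hales--Jewett theorem for the
alphabet $\Sigma$ and $k$ colours.

A \emph{line} is a word $\ell\in(\Sigma\cup\{*\})^N$ containing $*$. It defines
an injection $e_\ell$ on $P$. If $\pi(y)\notin X$, put $e_\ell(y)=(\ell,y)$,
and call this vertex \emph{private}. If $\pi(y)\in X$, let $e_\ell(y)\in P^N$
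be given by
\[
 e_\ell(y)_\nu=\begin{cases}
 y&\text{if }\ell_\nu=*,\\
 \ell_\nu[\pi(y)]&\text{otherwise.}
 \end{cases}
\]
The picture $P_i$ is the union of the sets $e_\ell(P)$. Its blocks are the maps
$e_\ell\circ\beta$ for blocks $\beta$ of $P$, and its projection is
$\pi(e_\ell(y))=\pi(y)$. Put $D'=P_s$.

For $\sigma\in\Sigma$, the tuple $e_\ell(\sigma)$ depends only on the word
obtained from $\ell$ by substituting $\sigma$ for $*$. Hence every
$k$-colouring of $P_i^a$ is constant on $e_\ell(\Sigma)$ for some line $\ell$.
Going backwards through the pictures, we find in any $k$-coloured $D'$ a copy
of $P_0$ in which the colour of a covered tuple with orbit $p$ depends only on
its projection. The partition property of $D$ now gives
$D'\longrightarrow(B)^p_{k,t}$.

We show by induction on $i$ that every $S\subseteq P_i$ with $|S|\leq j+1$ is
solvable. This is clear for $P_0$. For $i\geq1$ there are two cases.

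First suppose that $S\subseteq e_\ell(P)$ for some $\ell$. It suffices to show
that if $e_\ell(Z)$ is covered in $P_i$, then $Z$ is covered in $P$. The two
orbits then agree because the projections agree, so a solution from $P$ can be
used. The claim is immediate if the covering block comes from $\ell$. Otherwise
$e_\ell(Z)=e_m(Z')$ for another line $m$ and a covered set $Z'$, and no vertex
of this set is private. Reading a coordinate $\nu$ with $\ell_\nu=*$ shows that
$Z$ is either $Z'$ or a set of entries of $m_\nu\in\Sigma$. In both cases it is
covered.

Otherwise every set $S_\ell=S\cap e_\ell(P)$ has at most $j$ elements, so
$\pi(S_\ell)$ has a solution $f_\ell$ in $D$. Fix a solution $f_X$ of the
covered set $X$. After composing $f_\ell$ with an automorphism, we may assume
that it agrees with $f_X$ on $\pi(S_\ell)\cap X$. A vertex lying in two sets
$S_\ell$ projects into $X$. The maps $f_\ell\circ\pi$ on the sets $S_\ell$ thus
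combine to a single map on $S$. It is a solution, since each covered tuple from
$S$ lies in some $S_\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Let $\str A\in\Age(\str M)$ be non-empty, and let $p$ be the orbit of its
embeddings. Take $t$ from Theorem~\ref{thm:consistent} for $p$ and $h$. By
Theorem~\ref{thm:Z} it is enough to show that $\str A$ has Ramsey degree at
most $t$.

Given a finite $B\subseteq M$ and $k$, Theorem~\ref{thm:consistent} gives an
$h$-consistent diagram $D_0$ with $D_0\longrightarrow(B)^p_{k,t}$. Let $n$ be
the integer for $D_0$ from Definition~\ref{def:key}. Apply
Lemma~\ref{lem:partite} $n$ times, starting with $j=0$. We obtain a diagram
$D\longrightarrow(B)^p_{k,t}$ with a projection to $D_0$, in which all sets of
at most $n$ vertices are solvable. Hence $D$ has a solution $f$.

Let $\str C$ be the substructure of $\str M$ on $f(D)$. For each block $\beta$,
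the map $f\circ\beta$ embeds $\str B$ into $\str C$. A $k$-colouring of the
embeddings $\str A\to\str C$ pulls back along $f$ to the covered tuples of $D$
with orbit $p$. Some block $\beta$ sees at most $t$ colours, and so does the
copy $f(\beta(B))$.
\end{proof}

\section{Classes with forbidden homomorphisms}\label{sec:forb}

Let $L$ be a finite language and let $\F$ be a family of finite connected
$L$-structures. We write $\Forb(\F)$ for the class of countable $L$-structures
that admit no homomorphism from a member of $\F$, and we assume that it has a
non-empty member. The \emph{complex} of an $L$-structure is generated by the
sets of entries of the tuples in its relations. We say that $\F$ has
\emph{bounded depth} if the complexes of its members do.

\begin{theorem}\label{thm:forb}
Let $\F$ have bounded depth, and let $\K$ be the class of finite members of
$\Forb(\F)$. The following are equivalent.
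\begin{enumerate}
\item[(a)] There is an $\omega$-categorical structure $\str N$ such that $\K$
consists of the finite structures with a homomorphism to $\str N$.
\item[(b)] $\Forb(\F)$ contains an $\omega$-categorical structure into which all
its members embed.
\item[(c)] $\K$ has a precompact Ramsey lift.
\end{enumerate}
\end{theorem}

\begin{proof}
An $\omega$-categorical structure embeds every countable structure whose age is
contained in its own. Thus (b) says precisely that $\K$ is the age of an
$\omega$-categorical structure. Clearly (b) implies (a).

Assume (a). Consider the finite $L$-structures $\str A$ equipped with a
homomorphism $\varphi\colon\str A\to\str N$, where we record only the
$\Aut(\str N)$-orbits of the tuples $\varphi(\bar x)$. These objects form an
amalgamation class: align the two homomorphisms by an automorphism of $\str N$,
and add no new $L$-tuples. The class has finitely many members of each size, so
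its limit is $\omega$-categorical. The $L$-shadow of the limit has age $\K$,
which gives (b). In the same way, the limit of a precompact lift of $\K$ is
$\omega$-categorical, so (c) implies (b).

Assume (b). By Saracino's theorem~\cite{S}, an $\omega$-categorical theory has
an $\omega$-categorical model companion. There is therefore a model-complete
$\omega$-categorical structure $\str M$ with age $\K$. Its self-embeddings are
elementary, and hence preserve orbits. Name all orbits of $\str M$, and let $h$
bound the depth of $\F$. We show that $\str M$ has depth at most $h$.

Let $D$ be an $h$-consistent diagram. Make $\widehat D$ into an $L$-structure
by transporting the relations of $\str M$ along all maps $\hat\beta$. Each
$\hat\beta$ is then an embedding, because blocks agree on their overlaps. A
homomorphism from some $\str F\in\F$ to $\widehat D$ would be a test of depth
at most $h$. A solution of this test would be a homomorphism
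$\str F\to\str M$, which is impossible.

So $\widehat D\in\Forb(\F)$, and there is an embedding
$f\colon\widehat D\to\str M$. Each $f\circ\hat\beta$ is a self-embedding of
$\str M$, and hence preserves orbits. Thus $f$ restricts to a solution of $D$.
Theorem~\ref{thm:main} now gives a precompact Ramsey lift of the age of
$\str M$ with its orbits named. Naming the orbits is itself precompact, so (c)
follows.
\end{proof}

A \emph{ladder} is a $2\times m$ grid graph. The \emph{Gaifman graph} of a
structure joins two vertices if they occur together in a tuple of some
relation.

\begin{corollary}\label{cor:ladder}
Conditions (a), (b) and (c) are equivalent whenever the Gaifman graphs of the
members of $\F$ exclude a fixed ladder as a minor.
\end{corollary}

\begin{proof}
By~\cite{HJM}, there is $h$ such that every graph excluding the given ladder as
a minor has a vertex colouring with $h$ colours in which each $2$-connected
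subgraph has a colour occurring exactly once. We show, by induction on the
number of vertices, that a complex whose graph has such a colouring with $h$
colours has depth at most $h$.

If the graph is a vertex or an edge, use (D1). If it is disconnected or has a
cut vertex, use (D2). If it is $2$-connected, delete a vertex whose colour
occurs only once. The remaining graph uses at most $h-1$ colours, so (D3)
applies.
\end{proof}

Bodirsky, Kn\"auer and Rudolph~\cite{BKR} proved that a class of finite
structures satisfies (a) if it is definable in monadic second-order logic and
closed under disjoint unions and inverse homomorphisms. This gives a criterion
that can be read off a description of the class.

\begin{corollary}\label{cor:mso}
If $\F$ has bounded depth and the class of finite members of $\Forb(\F)$ is
definable in monadic second-order logic, then this class has a precompact
Ramsey lift.\qed
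\end{corollary}

\section{Examples}\label{sec:ex}

The first two examples show that Theorem~\ref{thm:main} applies directly to
classes that~\cite{HN} treats by introducing new vertices. The third is far
outside the scope of forbidden cycles.

\subsection{Metric spaces}

Let $S$ be a finite set of positive reals for which the finite $S$-valued
metric spaces form an amalgamation class. An $S$-labelled graph extends to such
a space if and only if each of its cycles does, and a cycle that does not
extend has no distance-preserving map to one~\cite[Section~4.2]{HN}. The
Fra\"\i ss\'e limit therefore has depth at most $1$. This holds equally for
sets such as $S=\{1,3\}$, where the obstacles are arbitrarily long and local
finiteness fails.

\subsection{Orders on tuples}

Consider finite sets with a linear order on their injective $m$-tuples. A
diagram is solvable unless there are tuples
$\bar x_1<\bar x_2<\dots<\bar x_n<\bar x_1$, with each comparison made inside a
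block. Such a cycle is the image of a test built on pairwise disjoint
$m$-tuples, whose maximal faces are the unions of consecutive tuples. Deleting
the $m$ vertices of one tuple leaves a complex of depth $0$. The limit thus has
depth at most $m$. The same argument applies to an equivalence relation on
$m$-tuples.

\subsection{Necklaces and wheels}

Fix finitely many finite connected structures, which we call \emph{beads}. Each
bead has two distinguished vertices, its \emph{entry} and its \emph{exit}, and
possibly a third, its \emph{hub}. Let $\mathcal L$ be any regular language of
non-empty words over the beads. For each word in $\mathcal L$, glue its beads
cyclically, exit to entry, and identify all the hubs. Let $\F$ be the resulting
family.

If every bead is a single labelled edge, then $\F$ is an arbitrary regular
family of cycles. In general the members of $\F$ contain unboundedly many
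cycles. They include necklaces of squares and wheels with subdivided spokes.

Deleting the hub and one junction leaves a chain of beads, so $\F$ has depth at
most two plus the largest size of a bead. To express that some member of $\F$
maps to a given structure, choose the images of the hub and of one junction,
and ask for reachability in the product with an automaton for $\mathcal L$.
This is a monadic second-order sentence. By Corollary~\ref{cor:mso}, the finite
members of $\Forb(\F)$ have a precompact Ramsey lift, for every choice of the
beads and of $\mathcal L$.

\end{document}
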